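\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cla}{\mathcal{A}}
\newcommand{\clk}{\mathcal{K}}
\newcommand{\clr}{\mathcal{R}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\bl}{B\ell}
\newcommand{\G}{\Gamma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Splittings of rho--invariants via a degree one map]
{Splittings of von Neumann rho--invariants via a degree one map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Knot, concordance, splitting, von Neumann rho--invariant, degree one map}

\begin{document}

\begin{abstract}
S.-G.~Kim and T.~Kim proved that the vanishing of the Cochran--Orr--Teichner
$\rho$--invariants of a connected sum $K\# J$ is inherited by $K$, provided that
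the self-annihilating submodules of certain higher-order Alexander modules split.
We give a short proof of their theorem for all orders. It pulls representations
back along a degree one map between $0$--surgeries, and it uses no Alexander
module of $J$.
\end{abstract}

\maketitle

\section{Introduction}

Two knots in $S^3$ are \emph{concordant} if they cobound a locally flat annulus
in $S^3\times[0,1]$, and the knots concordant to the unknot are called
\emph{slice}. To distinguish two knots up to concordance, one shows that a
connected sum is not slice. It is therefore useful to know when the vanishing of
a sliceness obstruction passes from a connected sum to its summands.

For summands with coprime Alexander polynomials, Levine \cite{lev69} showed that
algebraic sliceness passes to the summands. The corresponding result for
Casson--Gordon invariants is due to S.-G.~Kim \cite{kim05}, and that for
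metabelian von Neumann $\rho$--invariants to S.-G.~Kim and T.~Kim \cite{kk08}.

Cochran, Orr and Teichner \cite{cot03} found obstructions of every order. They
are $\rho$--invariants of the $0$--surgery $M_K$ on a knot $K$, taken with
respect to representations into a tower of solvable groups $\G_i$. A
representation into $\G_i$ determines a higher-order Alexander module with a
Blanchfield form, and each element of this module determines a lift to
$\G_{i+1}$. The knot has \emph{vanishing $\rho$--invariants of order $n$} if one
can choose self-annihilating submodules through $n$ stages so that all the lifts
they determine have zero $\rho$--invariant (Definition~\ref{def:vanishing}).
Every $(n.5)$--solvable knot, and so every slice knot, has this property
\cite[Theorem~4.6]{cot03}.

In \cite{kk14}, Kim and Kim replaced coprimeness by a higher-order condition. It
asks that the self-annihilating submodules for $K\# J$ be direct sums as long as
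the lifts are chosen on the side of $K$ (Definition~\ref{def:splitting}). Their
main result is the following.

\begin{thm}[{\cite[Theorem~1.1]{kk14}}]\label{main}
Let $K$ and $J$ be knots and let $n\ge 1$. Assume that $K\# J$ has splitting
self-annihilating submodules of order $n-1$ for $K$, and that it has vanishing
$\rho$--invariants of order $n$. Then $K$ has vanishing $\rho$--invariants of
order $n$.
\end{thm}

The purpose of this paper is to give a simpler proof. The argument in
\cite{kk14} starts from representations of $\pi_1(M_{K\# J})$. It shows by
induction on the order that they induce representations for $K$ and for $J$, and
it computes the Alexander modules by a Mayer--Vietoris argument and a change of
coefficients theorem of Cha. It then assembles the submodules for $K$ by means of
auxiliary `vanishing systems'.

We start from $K$ instead. There is a degree one map
$f\colon M_{K\# J}\to M_K$, and \emph{every} representation for $K$ pulls back
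along it. The lifts of a representation are classified by a first cohomology
group, so the pullback of a lift is again a lift, and the element which determines it
is given by the umkehr map $f^!$. Poincar\'e duality shows that $f^!$ is the
inclusion of the summand belonging to $K$. Thus the submodules required for $K$
are just the preimages under $f^!$ of those given for $K\# J$. This removes the
three steps above. The only invariant of $J$ which appears is the integral of its
signature function.

The tools are not new. The splitting of homology by a degree one map is a basic
fact of surgery theory \cite[Lemma~2.2]{wall}. Cochran \cite{coc04} and Leidy
\cite{lei06,lei12} decomposed the higher-order modules and linking forms of
satellites by comparing a satellite with its pattern, and
Theorem~\ref{thm:umkehr}(3) below is a statement of that kind. The additivity of
$\rho$--invariants in Lemma~\ref{lem:rho} comes from \cite{cot04,chl09}, and the
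same cobordism is used in \cite{kk14}. What we add is the use of $f^!$ to carry
the whole tower of lifts from $K$ to $K\# J$.

We remark that M.~H.~Kim, S.-G.~Kim and T.~Kim \cite{kkk21} obtained the
conclusion of Theorem~\ref{main} under different hypotheses: the Alexander
polynomials are coprime, $K$ is $(n)$--solvable, and $K\# J$ is
$(n.5)$--solvable. Their proof glues together the $4$--manifolds provided by
solvability, which is not assumed in Theorem~\ref{main}.

Section~\ref{sec:preliminaries} collects the definitions and the results that we
quote, and Section~\ref{sec:vanishing} contains the proof. All manifolds are
compact and oriented.

\section{Preliminaries}\label{sec:preliminaries}

The material in this section is standard, and most of it is taken from
\cite{cot03}.

\subsection{Rationally universal groups and higher-order invariants}
Let $\G_0$ be the infinite cyclic group on a generator $\mu$. Given $\G_i$, let
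$\clk_i$ be the skew field of fractions of $\bbq\G_i$, and put
\[
\clr_i=(\bbq\G_i)(\bbq[\G_i,\G_i]-\{0\})^{-1},\qquad
\G_{i+1}=\clk_i/\clr_i\rtimes\G_i.
\]
The groups $\G_i$ are poly-torsion-free-abelian and the rings $\clr_i$ are
principal ideal domains \cite[Section~3]{cot03}.

For a knot $K$, let $\phi_0\colon\pi_1(M_K)\to\G_0$ be the abelianization, with
the meridian sent to $\mu$. A \emph{representation of order $i$ for $K$} is a
homomorphism $\phi\colon\pi_1(M_K)\to\G_i$ whose projection to $\G_0$ is
$\phi_0$. Its \emph{Alexander module} is the twisted homology
$\cla^{K,\phi}=H_1(M_K;\clr_i)$. We regard cohomology groups as right
$\clr_i$--modules by means of the involution.

\begin{thm}[{\cite[Theorems~2.13 and~3.5]{cot03}}]\label{thm:cot}
Let $\phi$ be a representation of order $i$ for $K$.
\begin{enumerate}
\item Poincar\'e duality and the inverse of the Bockstein homomorphism give an
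isomorphism
\[
\Theta_K\colon\cla^{K,\phi}\xrightarrow{\ \cong\ }H^2(M_K;\clr_i)
\xrightarrow{\ \cong\ }H^1(M_K;\clk_i/\clr_i).
\]
The Kronecker pairing $\bl^K(x,y)=\la\Theta_K x,y\ra\in\clk_i/\clr_i$ is a
nonsingular hermitian form on $\cla^{K,\phi}$, the \emph{Blanchfield form}.
\item The elements of $H^1(M_K;\clk_i/\clr_i)$ correspond bijectively to the
lifts of $\phi$ to $\G_{i+1}$, taken up to conjugation by $\clk_i/\clr_i$. The
correspondence is natural with respect to continuous maps.
\end{enumerate}
\end{thm}

Part (2) is the usual correspondence between $1$--cocycles and lifts to a
semidirect product. For $x\in\cla^{K,\phi}$, we write $\phi_x$ for the lift
corresponding to $\Theta_K x$. It is a representation of order $i+1$. A submodule
$P$ of a module with a form $\bl$ is \emph{self-annihilating} if
\[
P=\{x\mid \bl(x,y)=0\text{ for all }y\in P\}.
\]

\subsection{Von Neumann $\rho$--invariants}
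A homomorphism $\phi$ from the fundamental group of a closed $3$--manifold $M$ to
a countable group has a Cheeger--Gromov invariant $\rho(M,\phi)\in\mathbb{R}$. We
put $\rho(K,\phi)=\rho(M_K,\phi)$ and $\rho_0(K)=\rho(K,\phi_0)$.

\begin{thm}[{\cite[Section~5]{cot03}, \cite[Sections~2 and~5]{cot04}}]
\label{thm:rho}\
\begin{enumerate}
\item Let $W$ be a connected $4$--manifold with a homomorphism
$\pi_1(W)\to\G_i$. The sum of the $\rho$--invariants of the components of
$\partial W$ is the $L^2$--signature of the intersection form on $H_2(W;\clk_i)$
minus the ordinary signature of $W$. In particular, the sum is zero if the
intersection forms on $H_2(W;\clk_i)$ and $H_2(W;\bbq)$ are zero.
\item Composing $\phi$ with an injective homomorphism does not change
$\rho(M,\phi)$.
\item The number $\rho_0(K)$ is the average over the unit circle of the
Levine--Tristram signature of $K$. It is zero if $K$ is algebraically slice.
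\end{enumerate}
\end{thm}

We also need a classical consequence of (3):
\begin{equation}\label{eq:classical}
\text{if $\cla^{K,\phi_0}$ has a self-annihilating submodule, then $\rho_0(K)=0$.}
\end{equation}
Indeed, the Alexander polynomial is primitive, so by Gauss's lemma two integral
classes are orthogonal for the integral Blanchfield form exactly when they are
orthogonal for the rational one. The integral classes in the given submodule
therefore form a self-annihilating submodule of the integral Alexander module. A
knot with such a submodule is algebraically slice by Kearton's theorem
\cite{kea75}.

\subsection{The vanishing condition}
The following is \cite[Definition~2.8]{kk14}, with its nested quantifiers written
as a recursion.

\begin{defn}\label{def:vanishing}
Every representation for $K$ \emph{vanishes to depth $0$}. For $k\ge1$, a
representation $\phi$ \emph{vanishes to depth $k$} if $\cla^{K,\phi}$ has a
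self-annihilating submodule $P$ such that, for every $x\in P$, we have
$\rho(K,\phi_x)=0$ and $\phi_x$ vanishes to depth $k-1$. The knot $K$ has
\emph{vanishing $\rho$--invariants of order $n$} if $\phi_0$ vanishes to depth
$n$.
\end{defn}

The lift $\phi_x$ is defined only up to conjugation, but this does no harm.
Conjugate representations have the same $\rho$--invariant and isomorphic
coefficient systems. The resulting isometry of Alexander modules is natural in
the space, and corresponding elements determine conjugate lifts. Hence none of
the conditions in this paper depends on the representatives chosen.

\section{Vanishing of $\rho$--invariants}\label{sec:vanishing}

Let $L=K\# J$. Write $E_K$ and $E_J$ for the exteriors of $K$ and $J$, write $T$
for $\partial E_K$, and let $V$ be the surgery solid torus of $M_K$. Then
\[
M_K=E_K\cup_T V,\qquad M_L=E_K\cup_T E_J.
\]
The second gluing identifies the two meridians, and identifies the longitude of
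$K$ with the inverse of that of $J$. We denote the common meridian by $m$ and
take base points in $T$.

The solid torus $V$ is a $K(\bbz,1)$, and $\pi_1(T)\to\pi_1(V)=\bbz$ is the
restriction of the abelianization of $\pi_1(E_J)$. So the identity of $T$ extends
to a map $E_J\to V$. Together with the identity of $E_K$, it gives a degree one
map
\[
f\colon (M_L,E_J)\longrightarrow (M_K,V).
\]
Since $f$ preserves $m$, a representation $\phi$ of order $i$ for $K$ pulls back
to a representation $\phi f_*$ of order $i$ for $L$, and $\phi_0f_*$ is the
abelianization for $L$.

\subsection{Splitting of Alexander modules and representations}
Fix a representation $\phi$ of order $i$ for $K$, and put $\psi=\phi f_*$.
Abbreviate $\cla^{K,\phi}$ and $\cla^{L,\psi}$ to $\cla^K$ and $\cla^L$. The
inclusions of $E_K$ induce maps
\[
j_K\colon H_1(E_K;\clr_i)\to\cla^K,\qquad j_L\colon H_1(E_K;\clr_i)\to\cla^L,
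\]
and $f$ induces $f_*\colon\cla^L\to\cla^K$. Define the \emph{umkehr map} by
\[
f^!=\Theta_L^{-1}\circ f^*\circ\Theta_K\colon\cla^K\longrightarrow\cla^L.
\]

\begin{thm}\label{thm:umkehr}
For every representation $\phi$ for $K$, the following hold.
\begin{enumerate}
\item For all $x\in\cla^K$, we have $\psi_{f^!x}=\phi_xf_*$.
\item The map $j_K$ is onto, and $f^!j_K=j_L$.
\item The map $f^!$ is an isometric embedding, and
$\cla^L=f^!(\cla^K)\oplus\ker f_*$ is an orthogonal direct sum.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By the naturality in Theorem~\ref{thm:cot}(2), the lift $\phi_xf_*$ of $\psi$
corresponds to the class $f^*\Theta_Kx=\Theta_L(f^!x)$.

(2) We use coefficients in $\clr_i$. The map $j_K$ is onto because
$H_1(M_K,E_K)\cong H_1(V,T)\cong H^2(V)=0$. Let $a\in H_1(E_K)$, and let
$u\in H^2(E_K,T)$ be its Lefschetz dual. The Poincar\'e duals of $j_Ka$ and
$j_La$ are the images of $u$ under
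\begin{align*}
H^2(E_K,T)&\cong H^2(M_K,V)\longrightarrow H^2(M_K),\\
H^2(E_K,T)&\cong H^2(M_L,E_J)\longrightarrow H^2(M_L),
\end{align*}
respectively. Since $f$ is a map of pairs which is the identity on $E_K$, the map
$f^*$ takes the first image to the second. It also commutes with Bockstein
homomorphisms. Therefore $f^*\Theta_K(j_Ka)=\Theta_L(j_La)$, that is,
$f^!j_Ka=j_La$.

(3) By (2) we have $f_*f^!j_K=f_*j_L=j_K$, and so $f_*f^!$ is the identity. This
gives the direct sum. The Kronecker pairing is natural, so
\[
\bl^L(f^!x,y)=\la f^*\Theta_Kx,y\ra=\la\Theta_Kx,f_*y\ra=\bl^K(x,f_*y).
\]
Taking $y\in\ker f_*$ shows that the sum is orthogonal, and taking $y=f^!x'$
shows that $f^!$ preserves the forms.
\end{proof}

We can now state the hypothesis of Theorem~\ref{main}.

\begin{defn}\label{def:splitting}
A self-annihilating submodule $P$ of $\cla^{L,\phi f_*}$ \emph{splits} if
$P=f^!(Q)\oplus Q'$ for self-annihilating submodules $Q$ of $\cla^{K,\phi}$ and
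$Q'$ of $\ker f_*$.

The \emph{admissible} representations for $K$ are generated by two rules. The
abelianization $\phi_0$ is admissible. If $\phi$ is admissible and
$f^!(Q)\oplus Q'$ is a split self-annihilating submodule of $\cla^{L,\phi f_*}$,
then $\phi_x$ is admissible for every $x\in Q$.

The knot $L$ has \emph{splitting self-annihilating submodules of order $n$ for
$K$} if, for each admissible $\phi$ of order at most $n$, all self-annihilating
submodules of $\cla^{L,\phi f_*}$ split.
\end{defn}

This is the condition of \cite[Definition~3.3]{kk14}, as we now check. There, the
representation for $K$ induced by $\psi$ is the one which agrees with $\psi$ on
$\pi_1(E_K)$; for $\psi=\phi f_*$ it is $\phi$. The module $\cla^K$ is placed in
$\cla^L$ by sending $j_Ka$ to $j_La$, and this map is $f^!$ by
Theorem~\ref{thm:umkehr}(2). The other summand, written there as $\cla^J$, is the
orthogonal complement of the first, so it is $\ker f_*$. Finally, by
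Theorem~\ref{thm:umkehr}(1), the representations built there from elements that
`belong to $K$' are exactly the $\phi f_*$ with $\phi$ admissible. We will use
nothing about the second summand or about $Q'$.

\subsection{Splitting of von Neumann $\rho$--invariants}
The next lemma is a case of \cite[Proposition~3.2]{cot04} and
\cite[Lemma~2.3]{chl09}. We include the proof from \cite{chl09}, which is short.

\begin{lem}\label{lem:rho}
For every representation $\phi$ for $K$, we have
$\rho(L,\phi f_*)=\rho(K,\phi)+\rho_0(J)$.
\end{lem}

\begin{proof}
Let $\phi$ have order $i$. Glue $M_K\times[0,1]$ to $M_J\times[0,1]$ by
identifying the surgery solid tori in $M_K\times\{1\}$ and $M_J\times\{1\}$. The
result is a cobordism $C$ from $M_K\sqcup M_J$ to $E_K\cup_TE_J=M_L$. Let
$\alpha\colon\pi_1(M_J)\to\G_i$ be the homomorphism with cyclic image which sends
$m$ to $\phi(m)$. It agrees with $\phi$ on $\pi_1(V)=\la m\ra$, so the two define
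a homomorphism on $\pi_1(C)$. Its restriction to $\pi_1(M_L)$ is $\phi f_*$, as
one sees on $E_K$ and on $E_J$.

The element $\phi(m)$ projects to $\mu$, so it has infinite order. Hence
$H_1(V;\clk_i)=0$, and $\rho(J,\alpha)=\rho_0(J)$ by Theorem~\ref{thm:rho}(2).
Also $H_1(V;\bbq)\to H_1(M_K;\bbq)$ is injective. By the Mayer--Vietoris
sequence, $H_2(M_K)\oplus H_2(M_J)\to H_2(C)$ is onto with coefficients in
$\clk_i$ and in $\bbq$. Classes from the boundary pair trivially, so both
intersection forms of $C$ are zero. Now apply Theorem~\ref{thm:rho}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $n\ge1$, the module $\cla^{L,\phi_0f_*}$ has a self-annihilating submodule.
It splits, so $\cla^{K,\phi_0}$ has one as well. By \eqref{eq:classical} we have
$\rho_0(L)=\rho_0(K)=0$, and Lemma~\ref{lem:rho} for $\phi_0$ gives
$\rho_0(J)=0$. Therefore
\begin{equation}\label{eq:equal}
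\rho(L,\phi f_*)=\rho(K,\phi)\quad\text{for every representation $\phi$ for $K$.}
\end{equation}

We prove the following for $0\le k\le n$ by induction on $k$:
\begin{quote}
\emph{if $\phi$ is admissible of order $n-k$ and $\phi f_*$ vanishes to depth
$k$, then $\phi$ vanishes to depth $k$.}
\end{quote}
The case $k=n$, with $\phi=\phi_0$, is the theorem. The case $k=0$ is trivial.

Let $k\ge1$ and $\psi=\phi f_*$, and let $P\subset\cla^{L,\psi}$ be a submodule
which shows that $\psi$ vanishes to depth $k$. As $n-k\le n-1$, the hypothesis
gives $P=f^!(Q)\oplus Q'$ with $Q$ self-annihilating in $\cla^{K,\phi}$. Let
$x\in Q$. Then $f^!x\in P$, so the representation
\[
\phi_xf_*=\psi_{f^!x}
\]
of Theorem~\ref{thm:umkehr}(1) has zero $\rho$--invariant and vanishes to depth
$k-1$. By \eqref{eq:equal} we get $\rho(K,\phi_x)=0$. Since $\phi_x$ is admissible
of order $n-k+1$, it vanishes to depth $k-1$ by the induction hypothesis. Thus
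$Q$ shows that $\phi$ vanishes to depth $k$.
\end{proof}

\end{document}
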